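\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{overview}{Overview}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A Gaussian proof of optimal smoothing estimates]
{A Gaussian proof of the optimal two-sided smoothing estimates with angular regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bez and Sugimoto found the best constants and all extremisers in the forward
and reverse smoothing estimates with weight $|x|^{-\tau}$, a radial dispersion
relation and an arbitrary angular multiplier. We give a short, self-contained
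proof of their theorem. On each spherical harmonic mode, the space-time norm is
a multiple of the norm of the data, and the multiple depends on neither the
radial profile nor the equation. It can therefore be read off from one Gaussian
solution of the Schr\"odinger equation. The proof uses no Bessel functions,
Gegenbauer polynomials or Riesz potentials, and no Funk--Hecke theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $d \geq 2$ and $-\frac12 < s < \frac d2 - 1$, and write $\Lambda$ for the
Laplacian of the sphere $\Sph$, acting in the angular variable on $\R^d$.
Solutions of $i\partial_t u + \frac12 \Delta u = 0$ obey the two-sided estimate
\begin{equation} \label{e:twosided}
c\|u(0)\|_{\dot H^s}^2 \leq \int_{\R}\int_{\R^d}
|(1-\Lambda)^{\frac{1+2s}{4}}u(x,t)|^2 \,
\frac{\mathrm{d}x\,\mathrm{d}t}{|x|^{2(1+s)}} \leq C\|u(0)\|_{\dot H^s}^2 .
\end{equation}
Without the angular factor, the upper bound originates with Kato and Yajima
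\cite{KY}, and its best constant was found by Simon \cite{Simon} (for $s=0$)
and Watanabe \cite{Watanabe}. The angular gain is due to Hoshiro \cite{Hoshiro}
and Sugimoto \cite{Sugimoto}, and the lower bound to Fang and Wang \cite{FW}.

Bez and Sugimoto \cite{BS15} obtained the best constants in \eqref{e:twosided}
from a general theorem, and our aim is a simpler proof of that theorem. Fix
$\tau \in (1,d)$. We call a pair $(\phi,\psi)$ of real measurable functions on
$(0,\infty)$ \emph{admissible} if $\phi$ is injective and differentiable,
$\phi' \neq 0$ almost everywhere, and
\begin{equation} \label{e:phipsi}
\psi(\rho)^2 = |\phi'(\rho)|\rho^{1-\tau}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{BS15}}] \label{t:main}
Let $d \geq 2$ and $\tau \in (1,d)$, let $(\phi,\psi)$ be admissible, and let
$\theta : [0,\infty) \to \mathbb{C}$ be any function. For $k \in \N_0$ put
\[
\gamma_k = \pi 2^{2-\tau}
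\frac{\Gamma(\tau-1)\Gamma(k+\frac{d-\tau}{2})}
{\Gamma(\frac{\tau}{2})^2\Gamma(k+\frac{d+\tau}{2}-1)},
\qquad \beta_k = \gamma_k\,|\theta(k(k+d-2))|^2 .
\]
Then the solution of $i\partial_t u + \phi(|\nabla|)u = 0$ with
$u(0) = f \in L^2(\R^d)$ satisfies
\begin{equation} \label{e:main}
\inf_{k} \beta_k \, \|f\|_2^2 \leq \int_{\R}\int_{\R^d}
|\psi(|\nabla|)\theta(-\Lambda)u(x,t)|^2 \,
\frac{\mathrm{d}x\,\mathrm{d}t}{|x|^{\tau}} \leq \sup_{k} \beta_k \, \|f\|_2^2,
\end{equation}
and neither constant can be improved. The extremisers for the lower and upper
bounds are exactly the nonzero elements of
$\bigoplus_{k \in \mathbf{k}} \mathfrak{H}_k$ and
$\bigoplus_{k \in \mathbf{K}} \mathfrak{H}_k$, respectively, where
\[
\mathbf{k} = \{k : \beta_k = \inf\nolimits_\ell \beta_\ell\}, \qquad
\mathbf{K} = \{k : \beta_k = \sup\nolimits_\ell \beta_\ell\}.
\]
\end{theorem}

In this statement $\N_0 = \{0,1,2,\dots\}$, and $\mathfrak{H}_k$ is the subspace
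of $L^2(\R^d)$ spanned by products of a radial function and a spherical harmonic
of degree $k$. The operator $\theta(-\Lambda)$ multiplies such a product by
$\theta(k(k+d-2))$. When $\sup_k \beta_k = \infty$, the assertion about the upper
bound is that no finite constant works. The condition that $\phi' \neq 0$ almost
everywhere is tacit in \cite{BS15}. The theorem is false without it, and
Section \ref{s:further} gives the correct statement in that case.

Two routes to Theorem \ref{t:main} are known to us, and each rests on a quoted
integral of special functions. The proof in \cite{BS15} imports a spectral
decomposition from \cite{BS17}. That decomposition is obtained from the Fourier
transform of $|x|^{-\tau}$, the Funk--Hecke theorem and a tabulated Gegenbauer
integral; see \cite{BMS, BSS} for further uses of this method. The second route
is that of Walther \cite{Walther99, Walther02} and Fang and Wang \cite{FW}, and
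is indicated in \cite[Section 5]{BS15}. It applies Plancherel's theorem in time,
expresses the Fourier transform of a spherical harmonic through a Bessel
function $J_\nu$, and then quotes the Weber--Schafheitlin formula for
$\int_0^\infty J_\nu(r)^2 r^{1-\tau}\dd r$. Suzuki has recently studied the
relation between the two routes \cite{Suzuki25}, and has treated an equivalent
form of the case $\tau = 2$ for the harmonic oscillator by means of a tabulated
Laguerre integral \cite{Suzuki26}.

We keep only the first step of the second route. That step already shows that,
on a given mode, all data and all admissible equations produce the same
constant. We may thus choose both, and we take the Schr\"odinger evolution of
$G(x) = P(x)e^{-|x|^2/2}$, where $P$ is a homogeneous harmonic polynomial of
degree $k$. The modulus of this solution evolves by dilation, which gives at once
\begin{equation} \label{e:idea}
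\gamma_k = \int_{\R} \frac{\mathrm{d}t}{(1+t^2)^{\tau/2}} \cdot
\frac{\int_{\R^d} |x|^{-\tau}|G(x)|^2 \dd x}
{\int_{\R^d} |x|^{\tau-2}|G(x)|^2 \dd x}\,.
\end{equation}
This proves that the constant is finite and evaluates it in the same stroke. It
also explains the range of $\tau$: the time integral converges when $\tau > 1$,
and the numerator converges for every $k$ when $\tau < d$.

The ingredients are classical. Independence of the equation is an instance of
the comparison principle of Ruzhansky and Sugimoto \cite{RS}. Independence of the
profile is visible in \cite{Walther02, FW} and, for radial data, in
\cite{Watanabe, Chen}. Testing on a Gaussian is a standard way to find a constant
in Fourier analysis (compare \cite[Chapter III, \S 3]{Stein}). Our contribution
is to combine these facts into \eqref{e:idea}, an argument which we have not
seen in the literature.

\begin{overview}
Section \ref{s:proof} contains the whole proof of Theorem \ref{t:main}. In
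Section \ref{s:further} we treat dispersion relations whose derivative vanishes
on a set of positive measure, and record two known identities that the proof
recovers.
\end{overview}

\section{Proof of Theorem \ref{t:main}} \label{s:proof}

\begin{notation}
We use the unitary Fourier transform
$\widehat f(\xi) = (2\pi)^{-d/2}\int e^{-ix\cdot\xi}f(x)\dd x$, with inverse
$f \mapsto f^\vee$. Fix a family $\mathcal{B}$ of homogeneous harmonic
polynomials whose restrictions form an orthonormal basis of $L^2(\Sph)$; see
\cite[Chapter IV, \S 2]{SW}. For $P \in \mathcal{B}$, let $V_P$ be the space of
functions in $L^2(\R^d)$ which have the form $a(r)P(\omega)$ in polar
coordinates. Then $L^2(\R^d)$ is the orthogonal sum of all the $V_P$, and
$\mathfrak{H}_k$ is the sum of those with $\deg P = k$. Finally, put
\[
Tf(x,t) = \psi(|\nabla|)e^{it\phi(|\nabla|)}f(x), \qquad
X = L^2(\R^d \times \R,\, |x|^{-\tau}\dd x \dd t).
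\]
\end{notation}

In the next three statements $P \in \mathcal{B}$ is fixed and has degree $k$. We
begin with Hecke's identity and its usual corollary. The proof is the textbook
one (see \cite[Chapter III, \S 3]{Stein} and \cite[Theorem IV.3.4]{SW}).

\begin{lemma} \label{l:hecke}
For $\operatorname{Re} z > 0$, the function $G_z(x) = P(x)e^{-z|x|^2/2}$ satisfies
\begin{equation} \label{e:hecke}
G_z^\vee = i^k z^{-k-d/2}\, G_{1/z}.
\end{equation}
Consequently, the Fourier transform maps $V_P$ onto itself.
\end{lemma}

\begin{proof}
For $z > 0$ and $y \in \R^d$, completing the square and using the mean value
property of $P$ on spheres centred at $y/z$ gives
\[
(2\pi)^{-d/2}\int_{\R^d} e^{y\cdot\xi}P(\xi)e^{-z|\xi|^2/2}\dd\xi
= z^{-d/2}e^{y\cdot y/(2z)}P(y/z).
\]
Both sides are analytic for $y \in \mathbb{C}^d$ and $\operatorname{Re} z > 0$,
and $y = ix$ yields \eqref{e:hecke}. In particular, the Fourier transform maps
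the span of $\{G_z : z > 0\}$ onto itself. This span is dense in $V_P$: if
$a(r)P(\omega)$ is orthogonal to it, then
$\int_0^\infty a(r)r^{k+d-1}e^{-zr^2/2}\dd r = 0$ for all $z > 0$, and $a = 0$
by uniqueness of the Laplace transform.
\end{proof}

\begin{proposition} \label{p:constant}
There is a constant $c_P \in [0,\infty]$, depending only on $d$, $\tau$ and $P$,
such that
\[
\|Tf\|_X^2 = c_P\|f\|_2^2
\]
for every admissible pair $(\phi,\psi)$ and every nonzero $f \in V_P$ with
$\psi(|\cdot|)\widehat f \in L^1(\R^d)$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:hecke} we can write $\widehat f(\rho\omega) = a(\rho)P(\omega)$.
In polar coordinates,
\[
Tf(x,t) = \int_0^\infty e^{it\phi(\rho)}\psi(\rho)a(\rho)F(\rho x)\rho^{d-1}\dd\rho,
\qquad
F(x) = (2\pi)^{-d/2}\int_{\Sph} e^{ix\cdot\omega}P(\omega)\dd\omega .
\]
Substitute $\sigma = \phi(\rho)$; the substitution rule holds for any injective,
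everywhere differentiable map \cite[Theorem 7.26]{Rudin}. Plancherel's theorem
in $t$ then gives, for each $x$,
\[
\int_{\R}|Tf(x,t)|^2\dd t
= 2\pi\int_0^\infty \frac{\psi(\rho)^2}{|\phi'(\rho)|}\,
|a(\rho)|^2|F(\rho x)|^2\rho^{2d-2}\dd\rho .
\]
The quotient equals $\rho^{1-\tau}$ by \eqref{e:phipsi}. Integrate against
$|x|^{-\tau}\dd x$, use Tonelli's theorem, and put $y = \rho x$, which produces a
factor $\rho^{\tau-d}$. The result is
\begin{equation} \label{e:factor}
\|Tf\|_X^2 = \bigg(2\pi\int_{\R^d}|F(y)|^2\frac{\mathrm{d}y}{|y|^\tau}\bigg)
\int_0^\infty |a(\rho)|^2\rho^{d-1}\dd\rho .
\end{equation}
The last integral is $\|f\|_2^2$, and we take $c_P$ to be the factor in brackets.
\end{proof}

We never compute $F$. One example is enough to determine $c_P$.

\begin{proposition} \label{p:value}
We have $c_P = \gamma_k$. In particular, $c_P$ is finite.
\end{proposition}

\begin{proof}
Apply Proposition \ref{p:constant} with
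\[
\phi(\rho) = -\tfrac12\rho^2, \qquad \psi(\rho) = \rho^{1-\tau/2}, \qquad
\widehat f(\xi) = |\xi|^{\tau/2-1}G_1(\xi).
\]
Then $\psi(|\cdot|)\widehat f = G_1$ and $Tf(\cdot,t) = G_{1+it}^\vee$. Put
$\lambda = |1+it| = (1+t^2)^{1/2}$. Since
$\operatorname{Re}\frac{1}{1+it} = \lambda^{-2}$, identity \eqref{e:hecke} gives
\[
|Tf(x,t)|^2 = \lambda^{-2k-d}|P(x)|^2e^{-|x|^2/\lambda^2}
= \lambda^{-d}|G_1(x/\lambda)|^2 .
\]
For $\alpha > -d$, let
\[
M(\alpha) = \int_{\R^d}|x|^\alpha|G_1(x)|^2\dd x
= \int_0^\infty r^{2k+d+\alpha-1}e^{-r^2}\dd r
= \tfrac12\Gamma\big(k+\tfrac{d+\alpha}{2}\big).
\]
Then $\int |Tf(x,t)|^2|x|^{-\tau}\dd x = \lambda^{-\tau}M(-\tau)$ and
$\|f\|_2^2 = M(\tau-2)$. Hence
\[
c_P = \int_{\R}\frac{\mathrm{d}t}{(1+t^2)^{\tau/2}}\cdot\frac{M(-\tau)}{M(\tau-2)}
= \frac{\sqrt{\pi}\,\Gamma(\frac{\tau-1}{2})}{\Gamma(\frac{\tau}{2})}\cdot
\frac{\Gamma(k+\frac{d-\tau}{2})}{\Gamma(k+\frac{d+\tau}{2}-1)},
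\]
the time integral being Euler's beta integral $B(\frac12,\frac{\tau-1}{2})$. This
equals $\gamma_k$ by the duplication formula
$\Gamma(\frac{\tau-1}{2})\Gamma(\frac{\tau}{2}) = 2^{2-\tau}\sqrt{\pi}\,\Gamma(\tau-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose first that $f \in V_P$, with $\deg P = k$, and that $\widehat f$ is
bounded and compactly supported away from the origin. Since $\phi$ is monotone,
$\psi^2$ is locally integrable on $(0,\infty)$, and so
$\psi(|\cdot|)\widehat f \in L^1 \cap L^2$. The two propositions and Lemma
\ref{l:hecke} show that
\begin{equation} \label{e:mode}
\|Tf\|_X^2 = \gamma_k\|f\|_2^2, \qquad
Tf(r\omega,t) = b(r,t)P(\omega) \quad \text{for some function } b.
\end{equation}
By density, $T$ extends continuously to $V_P$, and \eqref{e:mode} persists. (As
usual, this extension gives the meaning of $Tf$ for rough data. It agrees with
the multiplier definition whenever $\psi(|\nabla|)f \in L^2$, because truncating
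the radial profile of $\widehat f$ approximates $f$ and $\psi(|\nabla|)f$ in
$L^2$ simultaneously.)

Now let $f = \sum_{P \in \mathcal{B}} f_P$ be arbitrary, with $f_P \in V_P$, and
let $f_k$ be its component in $\mathfrak{H}_k$. By Lemma \ref{l:hecke}, radial
Fourier multipliers act on each $V_P$ separately, while $\theta(-\Lambda)$ acts
on $V_P$ as a scalar. Thus
\[
\psi(|\nabla|)\theta(-\Lambda)u
= \sum_{k=0}^\infty \theta(k(k+d-2)) \sum_{\deg P = k} Tf_P .
\]
By \eqref{e:mode}, this is an expansion in the orthonormal basis $\mathcal{B}$
for fixed $r$ and $t$. Parseval's identity on the sphere and Tonelli's theorem
give
\begin{equation} \label{e:identity}
\|\psi(|\nabla|)\theta(-\Lambda)u\|_X^2 = \sum_{k=0}^\infty \beta_k\|f_k\|_2^2,
\end{equation}
where both sides may be infinite.

Since $\|f\|_2^2 = \sum_k\|f_k\|_2^2$, the bounds \eqref{e:main} follow. They are
optimal because a nonzero $f \in \mathfrak{H}_k$ gives the ratio $\beta_k$.
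Finally, let $\beta$ denote $\inf_k\beta_k$, or $\sup_k \beta_k$ if this is
finite. Equality in the corresponding bound means that
\[
\sum_{k=0}^\infty(\beta_k - \beta)\|f_k\|_2^2 = 0 .
\]
The terms all have the same sign, so this holds if and only if $f_k = 0$ whenever
$\beta_k \neq \beta$.
\end{proof}

\section{Further results} \label{s:further}

We first drop the assumption that $Z = \{\rho : \phi'(\rho) = 0\}$ is a null set.
It does not follow from the other assumptions, as one sees from
$\phi(\rho) = \int_0^\rho \operatorname{dist}(r,Z)\dd r$ with $Z \subset [1,2]$ a
Cantor set of positive measure. Let $\Pi$ be the Fourier projection onto
$\{\xi : |\xi| \notin Z\}$. Since $\psi$ vanishes on $Z$, the integrals in $\rho$
in the proof of Proposition \ref{p:constant} now run over
$(0,\infty)\setminus Z$, and nothing else changes. For every injective
differentiable $\phi$ we therefore have
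\[
\|\psi(|\nabla|)\theta(-\Lambda)u\|_X^2
= \sum_{k=0}^\infty \beta_k\|\Pi f_k\|_2^2 .
\]
The complement of $Z$ has positive measure, because $\int_0^\infty|\phi'|$ is the
length of the range of $\phi$. So the upper bound in \eqref{e:main} always holds
and is optimal, and all of Theorem \ref{t:main} holds for data in the range of
$\Pi$. If $Z$ has positive measure, however, there are nonzero data with
$\Pi f = 0$, and no positive lower bound holds on all of $L^2(\R^d)$.

Next, let $d \geq 3$ and $\tau = 2$, so that $\gamma_k = \pi/(k+\frac d2-1)$. The
choice $\theta(\rho) = (\rho+(\frac d2-1)^2)^{1/4}$ makes $\beta_k = \pi$ for
every $k$. For solutions of $i\partial_t u + \frac12\Delta u = 0$, identity
\eqref{e:identity} becomes
\[
\int_{\R}\int_{\R^d}\big|\big((\tfrac d2-1)^2-\Lambda\big)^{1/4}u(x,t)\big|^2\,
\frac{\mathrm{d}x\,\mathrm{d}t}{|x|^2} = \pi\|u(0)\|_2^2 .
\]
For $d = 4$ this is the Schr\"odinger identity of \cite[Theorem 1.2]{BS15}. The
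form for general $d$ is noted in \cite{Suzuki26}.

Lastly, the Bessel integral quoted in the second route is a consequence of our
argument. The function $F$ in \eqref{e:factor} is known to equal
$i^k r^{1-d/2}J_{k+d/2-1}(r)P(\omega)$ at the point $r\omega$ (see
\cite[Chapter IV, \S 3]{SW}). Proposition \ref{p:value} thus yields
\[
\int_0^\infty J_{k+d/2-1}(r)^2\,r^{1-\tau}\dd r = \frac{\gamma_k}{2\pi},
\]
which is the case of the Weber--Schafheitlin formula used in \cite{FW} and
\cite[Section 5]{BS15}.

\end{document}
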